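\documentclass{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\fS}{\mathfrak S}

\title{Sign Changes of Hecke Coefficients at Consecutive Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Hecke coefficients of a holomorphic newform, listed along the primes, change sign at a set of primes of positive upper density, with at most two exceptions in each family of quadratic twists. For almost all twists, every pattern of signs occurs with the expected frequency. The proofs are unconditional. They combine a first moment argument for prime gaps with upper bound sieves, and they also apply to Maass forms and to abelian varieties that are not known to be automorphic.
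\end{abstract}

\maketitle

\section*{Introduction}
Let $f$ be a holomorphic newform of weight at least $2$ and trivial character, so that its Hecke coefficients $a_p(f)$ are real. When $f$ does not have complex multiplication, the Sato-Tate theorem \cite{blght} shows that $a_p(f)$ is positive for half of the primes and negative for the other half. It says very little about the order in which the signs appear. Let $V(f;x)$ be the number of sign changes in the sequence $(a_p(f))_{p\leq x}$, with the zero terms removed. If the signs behave like independent coin tosses then $V(f;x)\sim\pi(x)/2$, and the basic problem is to show that $V(f;x)$ has the order of magnitude of $\pi(x)$.

M.~R.~Murty \cite{murty} proved that $V(f;x)\gg x^{\theta}$ for a small $\theta>0$. All the unconditional lower bounds that we know of fall short of $\pi(x)$ by a power of $x$, and it does not seem to have been known that there is a single newform with $V(f;x)\neq o(\pi(x))$. The situation is much better for the full sequence $(a_n(f))_{n\leq x}$, where Matom\"aki and Radziwi\l\l\ \cite{mr} obtained a positive proportion of sign changes. Mangerel \cite{mangerel} has treated the subsequence indexed by sums of two squares. Both works use the multiplicativity of $a_n(f)$, which is of no direct help at prime arguments. There are also bounded gaps between primes whose Sato-Tate angles lie in a suitable interval \cite{gkpps}, but these results do not control the signs at the primes in between.

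Our first result (Corollary \ref{c:newforms}) gives the correct order of magnitude for all but two members of each family of quadratic twists. We count $f$ as a twist of itself, and complex multiplication is allowed.

\begin{theoremletter}\label{TA}
There is an absolute constant $c>0$ such that the following holds for every newform $f$ of weight at least $2$ and trivial character.
\begin{enumerate}
\item If the newforms $f_1,f_2,f_3$ are distinct quadratic twists of $f$, then for all sufficiently large $x$
\[V(f_1;x)+V(f_2;x)+V(f_3;x)\geq c\,\pi(x).\]
\item With at most two exceptions, every quadratic twist $g$ of $f$ satisfies
\[\limsup_{x\to\infty}\frac{V(g;x)}{\pi(x)}\geq \frac c3.\]
\end{enumerate}
\end{theoremletter}

The proof does not look for cancellation in short sums of Hecke coefficients. If three twists all had few sign changes, then the primes would come in long runs, each confined to one of four cosets in a group $(\Z/q\Z)^\times$. Close pairs of primes in the same coset would then be four times as frequent as the Hardy-Littlewood conjecture predicts. The classical sieve bound is exactly four times the prediction, and a weighted sieve inequality of Chen \cite{chen} and Pan \cite{pan} gives slightly less. The use of upper bound sieves to study consecutive primes goes back to Erd\H{o}s \cite{erdos}. The idea of separating four classes by means of a constant below $4$ is due to Merikoski \cite{merikoski}, who applied it to limit points of normalized prime gaps, building on \cite{bfm}. Lau \cite{lau} has used related methods to find infinitely many occurrences of residue patterns among consecutive primes.

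One expects more precisely that each pattern $\sigma\in\{\pm1\}^m$ occurs with frequency $2^{-m}$. Let $P(g;\sigma,x)$ be the frequency of $\sigma$ among the signs of $m$ successive nonzero terms of $(a_p(g))_{p\leq x}$, and let $f_d$ be the twist of $f$ by the fundamental discriminant $d$. Our second result (Corollaries \ref{c:finite} and \ref{c:almost-all}) confirms this expectation for almost all twists.

\begin{theoremletter}\label{TB}
Let $f$ be as in Theorem \ref{TA}, and fix $m\geq2$ and $\epsilon>0$.
\begin{enumerate}
\item There is a sequence $x_j\to\infty$ such that, for all but finitely many $d$, the limit of $P(f_d;\sigma,x_j)$ exists and lies within $\epsilon$ of $2^{-m}$ for every $\sigma\in\{\pm1\}^m$.
\item Let $x$ and $D$ tend to infinity, with no relation between them. Then all but $o(D)$ fundamental discriminants $|d|\leq D$ satisfy $|P(f_d;\sigma,x)-2^{-m}|\leq\epsilon$ for every $\sigma\in\{\pm1\}^m$.
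\end{enumerate}
\end{theoremletter}

In particular, if $f$ has no complex multiplication then $V(f_d;x)=(1/2+o(1))\pi(x)$ for almost all $|d|\leq D$. When $D$ is large compared with $x$ this is immediate from the orthogonality of quadratic characters. The point of Theorem \ref{TB} is that $D$ may grow arbitrarily slowly.

The only information about $f$ that enters the proofs concerns the set of primes where $a_p(f)$ is nonzero. We therefore need neither the Ramanujan conjecture nor automorphy (Corollaries \ref{c:gln} and \ref{c:abelian}).

\begin{theoremletter}\label{TC}
The coefficients at primes change sign on a set of primes of positive upper density for:
\begin{enumerate}
\item all but at most eight quadratic twists of a non-dihedral Maass newform with trivial character;
\item all but finitely many quadratic twists of a nonzero abelian variety over $\Q$, and all but at most two if its $\ell$-adic monodromy group is connected.
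\end{enumerate}
\end{theoremletter}

These results leave two things open. We cannot identify the possible exceptions, so we do not prove that $V(f;x)\neq o(\pi(x))$ for a form named in advance, such as Ramanujan's $\Delta$. Also, for an individual twist we obtain upper density rather than lower density. Our bounds for all large $x$ concern three twists at a time, or almost all twists.

In \S\ref{s:sieve} we state the results from sieve theory that we use. In \S\ref{s:changes} we bound the number of prime pairs in a progression and prove Theorem \ref{TA}. Longer patterns and Theorem \ref{TB} are the subject of \S\ref{s:patterns}. Theorem \ref{TC} and an application to the primes themselves appear in \S\ref{s:further}.

\section*{Notations}
The letters $p$ and $\ell$ always denote primes. A \emph{quadratic character} is a real primitive Dirichlet character, the trivial one included. These are the characters $\chi_d$ attached to the fundamental discriminants $d$, among which we count $d=1$.

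Let $a=(a_p)$ be a sequence of real numbers indexed by the primes, and let $p_1<p_2<\cdots$ be the primes with $a_p\neq0$. We write $N=N(a;x)$ for the number of $p_n\leq x$, and set
\begin{align*}
V(a;x)&=\#\{1\leq n<N\mid a_{p_n}a_{p_{n+1}}<0\},\\
P(a;\sigma,x)&=\frac1N\,\#\{0\leq n\leq N-m\mid \sign a_{p_{n+i}}=\sigma_i\textrm{ for }1\leq i\leq m\}\qquad(\sigma\in\{\pm1\}^m).
\end{align*}
Altering $k$ terms of $a$ changes each of $N$, $V$ and $NP$ by $O_m(k)$. The twist of $a$ by $\chi$ is $\chi a=(\chi(p)a_p)$. If $a_p=a_p(f)$, then $\chi_da$ agrees with $(a_p(f_d))$ away from the primes dividing the level of $f$.

Terms $o(1)$ tend to $0$ as $x\to\infty$, at a rate that may depend on any parameter declared to be fixed, such as a modulus $q$. The constants implied by $O$ and $\ll$ are absolute unless a subscript says otherwise.

\section{Sieve estimates}\label{s:sieve}
For a finite set $\cA$ of integers, $\cA_e$ denotes the set of multiples of $e$ in $\cA$, and $S(\cA,z)$ is the number of elements of $\cA$ with no prime factor below $z$. We use three classical results.

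\begin{enumerate}
\item \emph{Brun's upper bound} \cite[Theorem 2.2]{hr}. Let $2\leq z\leq Y$. From the integers in an interval of length $Y$ remove $\nu(\ell)\leq k$ residue classes modulo each $\ell<z$. The number of integers that remain is
\[\ll_k Y\prod_{\ell<z}\left(1-\frac{\nu(\ell)}{\ell}\right).\]

\item \emph{The linear sieve} \cite[Theorem 11.13 and \S12.1]{fi}. Let $g$ be multiplicative with $g(2)=0$ and $0\leq g(\ell)\leq1/(\ell-1)$. Write $|\cA_e|=g(e)Y+r_e$ for squarefree $e$, and let $W(z)=\prod_{\ell<z}(1-g(\ell))$. If $Q=z^s$ with $2\leq s\leq4$, then
\[YW(z)\left(F^-(s)-o(1)\right)-\sum_e|r_e|\leq S(\cA,z)\leq YW(z)\left(F^+(s)+o(1)\right)+\sum_e|r_e|.\]
Here $e$ runs over the squarefree integers up to $Q$ whose prime factors are below $z$, and $o(1)\to0$ as $z\to\infty$, uniformly in $\cA$, $g$ and $s$. With $\gamma$ denoting Euler's constant, one has
\begin{align*}
sF^-(s)&=2\exp(\gamma)\log(s-1)&&(2\leq s\leq4),\\
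sF^+(s)&=2\exp(\gamma)\left(1+\int_3^s\frac{\log(t-2)}{t-1}\,dt\right)&&(3\leq s\leq4).
\end{align*}

\item \emph{The Bombieri-Vinogradov theorem} \cite[Chapter 9]{fi}. There is an absolute constant $B$ such that
\[\sum_{k\leq x^{1/2}(\log x)^{-B}}\ \max_{(b,k)=1}\left|\pi(x;k,b)-\frac{\pi(x)}{\varphi(k)}\right|\ll\frac{x}{(\log x)^3}.\]
\end{enumerate}

We will also need to average singular series over an arithmetic progression.

\begin{lemma}\label{l:mean}
Fix $q$, and fix a nonnegative multiplicative function $\lambda$, supported on the squarefree integers coprime to $q$, such that $\ell\lambda(\ell)$ is bounded. For every $r$, as $H\to\infty$,
\[\sum_{\substack{1\leq h\leq H\\h\equiv r\bmod q}}\ \sum_{e\mid h}\lambda(e)=\frac Hq\prod_\ell\left(1+\frac{\lambda(\ell)}{\ell}\right)+o(H).\]
\end{lemma}
\begin{proof}
The left side equals $\sum_{e\leq H}\lambda(e)\left(H/(qe)+O(1)\right)$. The series $\sum\lambda(e)/e$ converges to the stated product, and $\sum_{e\leq H}\lambda(e)\leq\prod_{\ell\leq H}(1+\lambda(\ell))$ grows at most like a power of $\log H$.
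\end{proof}

\section{Sign changes in families of quadratic twists}\label{s:changes}
We first explain how twisting removes the coefficients from the problem. Let $X$ be a set of quadratic characters, and let $p<p'$ be successive primes at which $a$ is nonzero, not dividing any of the conductors. The twist $\chi a$ changes sign between $p$ and $p'$ exactly when
\[\chi(pp')=-\sign(a_pa_{p'}).\]
If $\chi(pp')$ takes both values as $\chi$ runs over $X$, then this happens for some $\chi\in X$, whatever the right side is. So it suffices to show that successive primes often lie in different cosets of the subgroup on which all the characters in $X$ agree. For three characters that subgroup has index $4$, and we need a bound for prime pairs with a constant below $4$.

Throughout this section $q$ is a fixed even integer, and
\[\fS(h)=\prod_{\ell\mid qh}\frac{\ell}{\ell-1}\prod_{\ell\nmid qh}\left(1-\frac1{(\ell-1)^2}\right)\gg1.\]
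The next lemma is a version of Chen's bound \cite{chen}. We include a proof because we need both the congruence condition and the uniformity in $h$. Since any constant below $4$ will do, we can apply the inequality of Chen and Pan to a narrow range of primes, which avoids all numerical work.

\begin{lemma}\label{l:pairs}
There is an absolute constant $0<C_0<4$ such that, uniformly for $1\leq h\leq(\log x)^2$ and $(b(b+h),q)=1$,
\[\#\{p\leq x\mid p\equiv b\bmod q,\ p+h\textrm{ is prime}\}\leq(C_0+o(1))\frac{\fS(h)\pi(x)}{\varphi(q)\log x}.\]
\end{lemma}
\begin{proof}
Let $\cA=\{p+h\mid h<p\leq x,\ p\equiv b\bmod q\}$, and put
\[Y=\frac{\pi(x)}{\varphi(q)},\qquad Z=\frac{\fS(h)Y}{\log x},\qquad Q=\frac{x^{1/2}}{q(\log x)^{B}}.\]
Set $g(\ell)=0$ if $\ell\mid qh$ and $g(\ell)=1/(\ell-1)$ otherwise. If $(e,qh)>1$ then $\cA_e$ is empty and $r_e=0$. If $(e,qh)=1$ then, up to an error $O(h)$, the number $|\cA_e|$ counts the primes $p\leq x$ in one reduced class modulo $qe$. The Bombieri-Vinogradov theorem therefore gives
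\begin{equation}\label{eq:remainder}
\sum_{\substack{e\leq Q\\e\textrm{ squarefree}}}|r_e|\ll\frac{x}{(\log x)^3}=o(Z).
\end{equation}

Fix $0<\eta\leq1/10$, and let $z=Q^{1/(3+\eta)}$ and $y=z^{1+\eta}$. For large $x$ we have $z>qh$. By Mertens' theorem $W(z)\sim\exp(-\gamma)\fS(h)/\log z$, so
\begin{equation}\label{eq:main-term}
2\exp(\gamma)\,YW(z)=(4+o(1))(3+\eta)Z.
\end{equation}
The count in the lemma is at most $S(\cA,y)+y+h=S(\cA,y)+o(Z)$.

The quantity $1-\frac j2+\frac12\binom j3$ equals $1$ for $j=0$ and is nonnegative for every integer $j\geq1$. Sum it over the elements of $\cA$ with no prime factor below $z$, taking $j$ to be the number of distinct prime factors in $[z,y)$. This gives
\begin{equation}\label{eq:pan}
S(\cA,y)\leq\Sigma_1-\tfrac12\Sigma_2+\tfrac12\Sigma_3,
\end{equation}
where
\[\Sigma_1=S(\cA,z),\qquad\Sigma_2=\sum_{z\leq\ell<y}S(\cA_\ell,z),\qquad\Sigma_3=\sum_{z\leq\ell_1<\ell_2<\ell_3<y}S(\cA_{\ell_1\ell_2\ell_3},z).\]

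For $\Sigma_1$ we use the upper bound in the linear sieve with $s=3+\eta$. Since $\log(t-2)/(t-1)\leq(t-3)/2$ for $t\geq3$, equations \eqref{eq:remainder} and \eqref{eq:main-term} yield
\[\Sigma_1\leq(4+\eta^2+o(1))Z.\]

For $\Sigma_2$ write $\ell=z^t$ with $1\leq t<1+\eta$. We apply the lower bound in the linear sieve to $\cA_\ell$, with $Y/(\ell-1)$ in place of $Y$ and with level $Q/\ell=z^{3+\eta-t}$. The remainders are the numbers $r_{\ell e}$. The products $\ell e$ that occur are distinct, squarefree and at most $Q$, so the remainders contribute $o(Z)$ in total. Summing over $\ell$ by Mertens' theorem, we obtain
\[\Sigma_2\geq\left(4(3+\eta)\int_1^{1+\eta}\frac{\log(2+\eta-t)}{t(3+\eta-t)}\,dt+o(1)\right)Z=\left(3\eta^2+O(\eta^3)+o(1)\right)Z.\]

For $\Sigma_3$ let $e=\ell_1\ell_2\ell_3$, so that $z^3\leq e\leq y^3\leq x^{0.54}$. If $p+h$ is counted by $S(\cA_e,z)$, then $p\geq e-h\geq z$. Thus $p$ lies in one class modulo $qe$, and $p(p+h)$ has no prime factor below $z$. For $\ell<z$ with $\ell\nmid q$ this excludes two classes modulo $\ell$ if $\ell\nmid h$, and one class if $\ell\mid h$. In both cases the proportion of classes left is $(1-1/\ell)(1-g(\ell))$. Since $x/(qe)\geq z$, Brun's bound gives
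\[S(\cA_e,z)\ll\frac{x}{qe}\,W(z)\prod_{\ell<z,\ \ell\nmid q}\left(1-\frac1\ell\right)\ll\frac{\fS(h)\,x}{e\,\varphi(q)(\log z)^2}\ll\frac Ze\]
for large $x$, with absolute implied constants. As $\sum_{z\leq\ell<y}1/\ell=\log(1+\eta)+o(1)$, it follows that $\Sigma_3\ll\eta^3Z$.

Substituting the three estimates in \eqref{eq:pan}, we find
\[S(\cA,y)\leq\left(4-\tfrac12\eta^2+O(\eta^3)+o(1)\right)Z.\]
The implied constant is absolute, so the lemma follows on taking $\eta$ to be a small absolute constant.
\end{proof}

\begin{lemma}\label{l:singular}
For every $r$, as $H\to\infty$,
\[\sum_{\substack{1\leq h\leq H\\h\equiv r\bmod q}}\left(1-\frac hH\right)\fS(h)=\frac{H}{2\varphi(q)}+o(H).\]
\end{lemma}
\begin{proof}
We have
\[\fS(h)=\frac{q}{\varphi(q)}\prod_{\ell\nmid q}\frac{\ell(\ell-2)}{(\ell-1)^2}\prod_{\ell\mid h,\ \ell\nmid q}\left(1+\frac1{\ell-2}\right).\]
Apply Lemma \ref{l:mean} with $\lambda(\ell)=1/(\ell-2)$ for $\ell\nmid q$. Since $1+\lambda(\ell)/\ell=(\ell-1)^2/(\ell(\ell-2))$, the sum without the weight $1-h/H$ is $H/\varphi(q)+o(H)$. Partial summation finishes the proof.
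\end{proof}

We can now show that a dense set of primes must often pass from one coset to another. We have no useful bound for an individual gap, but the sum of all the gaps is at most $x$, and this is enough. In the next two statements $x$ may tend to infinity along any sequence.

\begin{proposition}\label{p:cosets}
Fix subgroups $K\subset G\subset(\Z/q\Z)^\times$ and $0<\delta\leq1$ such that
\[\rho=\frac{C_0}{[G:K]\,\delta^2}<1.\]
Let $p_1<\cdots<p_N\leq x$ be primes whose classes lie in $G$, with $N\geq(\delta+o(1))|G|\pi(x)/\varphi(q)$. Then the number $E$ of indices $n<N$ with $p_nK\neq p_{n+1}K$ satisfies
\[E\geq\left((1-\sqrt\rho)^2+o(1)\right)N.\]
\end{proposition}
\begin{proof}
Let $L=1/(\sqrt\rho\,(1-\sqrt\rho))$ and $H=Lx/N$. Then $H\to\infty$, and $H\leq(\log x)^2$ for large $x$. Writing $u_+=\max(u,0)$, we estimate
\[T=\sum_{\substack{1\leq i<j\leq N\\p_iK=p_jK}}\left(1-\frac{p_j-p_i}{H}\right)_+\]
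from above and from below.

There are $|G|^2/[G:K]$ pairs $(b,b')\in G^2$ with $bK=b'K$. For each of them we apply Lemma \ref{l:pairs} and sum over $h\equiv b'-b\bmod q$ by Lemma \ref{l:singular}. Since $x/\log x\sim\pi(x)$, this gives
\begin{equation}\label{eq:T-upper}
T\leq(C_0+o(1))\frac{|G|^2}{[G:K]}\cdot\frac{H\pi(x)}{2\varphi(q)^2\log x}
=\frac{(C_0+o(1))L}{2[G:K]N}\left(\frac{|G|\pi(x)}{\varphi(q)}\right)^2
\leq\left(\frac{\rho L}{2}+o(1)\right)N.
\end{equation}

For the lower bound, let $E_{i,k}$ be the number of $n$ with $i\leq n<i+k$ and $p_nK\neq p_{n+1}K$. The pair $(i,i+k)$ contributes at least
\[1-\frac{p_{i+k}-p_i}{H}-E_{i,k}\]
to $T$. Indeed, the two primes lie in the same coset if $E_{i,k}=0$, and the expression is negative otherwise. For each $k$, summing over $1\leq i\leq N-k$ gives $\sum_i(p_{i+k}-p_i)\leq kx$ and $\sum_iE_{i,k}\leq kE$. Put $v=1/L+E/N$. Keeping only the terms with $k\leq1/v$, and noting that $1/v\leq L$, we get
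\[T\geq\sum_{1\leq k\leq1/v}\left(N(1-kv)-k\right)\geq N\sum_{k\geq1}(1-kv)_+-L^2.\]
The function $t\mapsto(1-tv)_+$ is convex, so the trapezoid rule overestimates its integral $1/(2v)$ over $[0,\infty)$. Hence
\begin{equation}\label{eq:T-lower}
T\geq\frac N2\left(\frac1v-1\right)-L^2.
\end{equation}

Comparing \eqref{eq:T-upper} and \eqref{eq:T-lower}, we find $1/v\leq1+\rho L+o(1)=1/(1-\sqrt\rho)+o(1)$. Therefore
\[\frac EN=v-\frac1L\geq(1-\sqrt\rho)-\sqrt\rho\,(1-\sqrt\rho)+o(1)=(1-\sqrt\rho)^2+o(1).\qedhere\]
\end{proof}

The main theorem of this section applies to an arbitrary real sequence. Put
\[c_0=\left(1-\tfrac12\sqrt{C_0}\right)^2>0.\]

\begin{theorem}\label{t:changes}
Fix a subgroup $G\subset(\Z/q\Z)^\times$ and $0<\delta\leq1$. Let $a$ be a real sequence that vanishes at all but finitely many primes whose class is not in $G$, and suppose that
\[N(a;x)\geq(\delta+o(1))\frac{|G|\pi(x)}{\varphi(q)}.\]
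Let $X$ be a set of quadratic characters, of conductor dividing $q$, whose restrictions to $G$ are distinct. Let $R$ be the least power of $2$ with $R\geq|X|$, and assume that $R\delta^2\geq4$. Then
\[\sum_{\chi\in X}V(\chi a;x)\geq\left(\left(1-\sqrt{\frac{C_0}{R\delta^2}}\right)^2+o(1)\right)N(a;x)\geq(c_0+o(1))N(a;x).\]
\end{theorem}
\begin{proof}
After altering finitely many terms we may assume that $a_p\neq0$ only if $p\nmid q$ and the class of $p$ is in $G$. Choose $\chi_1\in X$, and let $K\subset G$ be the common kernel of the characters $\chi\chi_1$ with $\chi\in X$. Then $G/K$ is an elementary abelian $2$-group with at least $|X|$ distinct characters, so $[G:K]\geq R$.

Suppose that $p_nK\neq p_{n+1}K$. Then $\chi(p_np_{n+1})=-\chi_1(p_np_{n+1})$ for some $\chi\in X$, and so one of $\chi a$ and $\chi_1a$ changes sign between $p_n$ and $p_{n+1}$. Thus $\sum_{\chi\in X}V(\chi a;x)\geq E$, and Proposition \ref{p:cosets} applies with $\rho\leq C_0/(R\delta^2)\leq C_0/4<1$.
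\end{proof}

Theorem \ref{TA} is the following special case, with $c=c_0/3$.

\begin{corollary}\label{c:newforms}
Let $f$ be a newform of weight at least $2$ and trivial character, and let $f_1,f_2,f_3$ be distinct quadratic twists of $f$. Then $\sum_iV(f_i;x)\geq c_0\pi(x)/3$ for all large $x$. Consequently, at most two twists $g$ of $f$ have $\limsup V(g;x)/\pi(x)<c_0/9$.
\end{corollary}
\begin{proof}
Choose quadratic characters $\chi_1,\chi_2,\chi_3$ that give the three twists, and let $q$ be an even multiple of their conductors. If $f$ has no complex multiplication then $N(f;x)\sim\pi(x)$ by \cite[\S7]{serre:chebotarev}, and we take $G=(\Z/q\Z)^\times$.

If $f$ has complex multiplication by the quadratic character $\psi$, we also make $q$ divisible by the conductor of $\psi$ and take $G=\ker\psi$. Then $a_p(f)=0$ for all but finitely many $p$ outside $G$, and $N(f;x)\sim\pi(x)/2$, again by \cite[\S7]{serre:chebotarev}. Two characters with the same restriction to $G$ are equal or differ by $\psi$, so they give the same twist. Hence the $\chi_i$ are distinct on $G$.

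In both cases Theorem \ref{t:changes} applies with $\delta=1$ and $R=4$, and gives $\sum_iV(f_i;x)\geq(c_0/2+o(1))\pi(x)$. Three twists with upper limit below $c_0/9$ would contradict this.
\end{proof}

\begin{remark}
The constant $c_0$ is effective but small. Allowing more exceptions gives a reasonable numerical value. For five twists we have $R=8$, and $\frac15(1-1/\sqrt2)^2>0.017$. So if $f$ has no complex multiplication, all but at most four of its quadratic twists $g$ satisfy $\limsup V(g;x)/\pi(x)\geq0.017$.
\end{remark}

\section{Sign patterns in families of quadratic twists}\label{s:patterns}
For longer patterns the value of the sieve constant is no longer important. What matters is that it does not depend on the modulus. We discard the few strings of primes that are unusually spread out. The remaining strings cannot concentrate in residue classes, and a second moment over the characters then leaves room for only boundedly many biased twists.

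\begin{lemma}\label{l:tuples}
Fix $m\geq2$, $A>0$, an even integer $q$, and reduced classes $b_1,\ldots,b_m$ modulo $q$. For all sufficiently large $x$, the number of tuples of primes $r_1<\cdots<r_m\leq x$ with $r_m-r_1\leq A\log x$ and $r_i\equiv b_i\bmod q$ is
\[\ll_m\frac{A^{m-1}\pi(x)}{\varphi(q)^m}.\]
\end{lemma}
\begin{proof}
Let $H=A\log x$ and $z=\sqrt x$. The tuples with $r_1<z$ number at most $zH^{m-1}=o(\pi(x))$. For the others write $r_i=r_1+h_i$, where $0=h_1<h_2<\cdots<h_m\leq H$ and $h_i\equiv b_i-b_1\bmod q$.

Fix the $h_i$, and let $\nu(\ell)$ be the number of classes that they occupy modulo $\ell$. Then $1-\nu(\ell)/\ell\leq(1-1/\ell)^{\nu(\ell)}$, and $m-\nu(\ell)$ is at most the number of pairs $i<j$ with $\ell\mid h_j-h_i$. By Brun's bound the number of choices for $r_1$ is
\[\ll_m\frac xq\prod_{\ell<z,\ \ell\nmid q}\left(1-\frac{\nu(\ell)}{\ell}\right)\ll_m\frac xq\left(\frac{q}{\varphi(q)\log x}\right)^m\prod_{i<j}\xi(h_j-h_i),\qquad\textrm{where }\xi(h)=\prod_{\ell\mid h,\ \ell\nmid q}\frac{\ell}{\ell-1}.\]
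With $k=\binom m2$ we have $\prod_{i<j}\xi(h_j-h_i)\leq\sum_{i<j}\xi(h_j-h_i)^k$. Lemma \ref{l:mean}, with $\lambda(\ell)=(\ell/(\ell-1))^k-1$ for $\ell\nmid q$, shows that the sum of $\xi(h)^k$ over the $h\leq H$ in any class modulo $q$ is $\ll_mH/q$ for large $x$. For each pair $i<j$ we sum first over $h_j$ and then over the other $m-2$ variables, which gives $\ll_m(H/q)^{m-1}$. The lemma follows.
\end{proof}

\begin{theorem}\label{t:patterns}
Fix $m\geq2$ and $\epsilon,\delta\in(0,1]$. There is a number $J\ll_m\delta^{-m}\epsilon^{-m-1}$ with the following property. Let $X$ be a finite set of quadratic characters, and let $x\geq x_0(m,\epsilon,\delta,X)$. Then for every real sequence $a$ with $N(a;x)\geq\delta\pi(x)$, all but at most $J$ characters $\chi\in X$ satisfy
\[|P(\chi a;\sigma,x)-2^{-m}|\leq\epsilon\quad\textrm{for every }\sigma\in\{\pm1\}^m.\]
\end{theorem}
\begin{proof}
Let $q$ be an even multiple of the conductors of the characters in $X$. Replace $a_p$ by $0$ for $p\mid q$. This changes each frequency by $o(1)$, uniformly in $a$, and afterwards $N=N(a;x)\geq\delta\pi(x)/2$ for large $x$.

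Put $A=16m/(\epsilon\delta)$, and call an index $0\leq n\leq N-m$ \emph{short} if $p_{n+m}-p_{n+1}\leq A\log x$. These differences add up to at most $mx$. So the number of indices that are not short is at most $mx/(A\log x)\leq\epsilon N/8$.

For $I\subset\{1,\ldots,m\}$ define
\[S_I(\chi)=\sum_{n\textrm{ short}}\ \prod_{i\in I}\chi(p_{n+i})\sign a_{p_{n+i}}.\]
Expanding the product $\prod_i\frac12\left(1+\sigma_i\chi(p_{n+i})\sign a_{p_{n+i}}\right)$, we see that $\chi a$ shows the pattern $\sigma$ at exactly $2^{-m}\sum_IS_I(\chi)\prod_{i\in I}\sigma_i$ short indices. The term $S_\emptyset(\chi)$ is the number of short indices. Hence
\begin{equation}\label{eq:expansion}
|P(\chi a;\sigma,x)-2^{-m}|\leq\frac\epsilon4+\frac mN+\frac1N\max_{I\neq\emptyset}|S_I(\chi)|.
\end{equation}

Fix $I\neq\emptyset$. Grouping the short indices according to the class $u$ of $\prod_{i\in I}p_{n+i}$, we can write
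\[S_I(\chi)=\sum_{u\in(\Z/q\Z)^\times}w(u)\chi(u),\]
where $w$ does not depend on $\chi$, and $|w(u)|$ is at most the number of short indices with class $u$. In particular $\sum_u|w(u)|\leq N$. There are $\varphi(q)^{m-1}$ tuples of reduced classes $(b_1,\ldots,b_m)$ with $\prod_{i\in I}b_i=u$, so Lemma \ref{l:tuples} gives $|w(u)|\ll_mA^{m-1}\pi(x)/\varphi(q)$. The elements of $X$ induce distinct characters modulo $q$, and by orthogonality
\[\sum_{\chi\in X}|S_I(\chi)|^2\leq\varphi(q)\sum_u|w(u)|^2\ll_mA^{m-1}\pi(x)N\ll_m\delta^{-m}\epsilon^{1-m}N^2.\]
Therefore $|S_I(\chi)|>\epsilon N/2$ for at most $O_m(\delta^{-m}\epsilon^{-m-1})$ characters in $X$. We exclude these for each nonempty $I$. For all other characters the theorem follows from \eqref{eq:expansion}.
\end{proof}

The two parts of Theorem \ref{TB} follow from the next two corollaries, since $N(f;x)\geq\pi(x)/3$ for all large $x$.

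\begin{corollary}\label{c:finite}
Let $a$ be a real sequence with $\limsup N(a;x)/\pi(x)>\delta>0$. There is a sequence $x_j\to\infty$ along which $P(\chi a;\sigma,x_j)$ converges for all $\chi$ and $\sigma$, and which has the following property. For every $m\geq2$ and $0<\epsilon\leq1$, all but $O_m(\delta^{-m}\epsilon^{-m-1})$ quadratic characters $\chi$ satisfy
\[\left|\lim_{j\to\infty}P(\chi a;\sigma,x_j)-2^{-m}\right|\leq\epsilon\quad\textrm{for every }\sigma\in\{\pm1\}^m.\]
\end{corollary}
\begin{proof}
Start from a sequence along which $N(a;x)\geq\delta\pi(x)$. There are countably many pairs $(\chi,\sigma)$, so a diagonal argument gives a subsequence along which all the limits exist. If more than $J$ characters violated the inequality, then a finite set $X$ of more than $J$ of them would contradict Theorem \ref{t:patterns} for large $j$.
\end{proof}

The next proof uses the fact that $x_0$ in Theorem \ref{t:patterns} does not depend on the sequence.

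\begin{corollary}\label{c:almost-all}
Fix $m\geq2$ and $\epsilon,\delta\in(0,1]$, and let $a$ be a real sequence with $N(a;x)\geq\delta\pi(x)$ for all large $x$. As $\min(x,D)\to\infty$, all but $o(D)$ fundamental discriminants $|d|\leq D$ satisfy $|P(\chi_da;\sigma,x)-2^{-m}|\leq\epsilon$ for every $\sigma\in\{\pm1\}^m$.
\end{corollary}
\begin{proof}
Call $d$ \emph{bad} if the conclusion fails for it. Fix a large number $y$. Let $\omega(d)$ be the number of odd primes $\ell\leq y$ that divide $d$, and let $\mu=\sum_{2<\ell\leq y}1/\ell$. For $D\geq y^2$, Tur\'an's inequality $\sum_{1\leq|d|\leq D}(\omega(d)-\mu)^2\ll D\mu$ shows that $\omega(d)\geq\mu/2$ for all but $O(D/\mu)$ values of $d$.

If an odd prime $\ell$ divides $d$, then $d=\ell^*e$, where $\ell^*=(-1)^{(\ell-1)/2}\ell$ and $e$ is a fundamental discriminant prime to $\ell$. In that case $\chi_da=\chi_{\ell^*}(\chi_ea)$.

Call $e$ \emph{regular} if it has at most $\delta\pi(x)/2$ prime factors up to $x$. Since $\sum_{p\leq x}1/p\ll\log\log x$, only $o(D)$ of the values $|e|\leq D$ are not regular. For regular $e$ we apply Theorem \ref{t:patterns} to the sequence $\chi_ea$, with $\delta/2$ in place of $\delta$ and $X=\{\chi_{\ell^*}\mid2<\ell\leq y\}$. Once $x$ exceeds a bound that does not depend on $e$, at most $J$ of these primes $\ell$ make $\ell^*e$ a bad discriminant. Therefore
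\[\sum_{\substack{|d|\leq D\\d\textrm{ bad}}}\omega(d)\leq2JD+o(yD).\]
So the number of bad discriminants is $O((J+1)D/\mu)+o(D)$ for each fixed $y$. Since $J$ does not depend on $y$, and $\mu\to\infty$ with $y$, the corollary follows.
\end{proof}

\section{Sign changes without the Ramanujan conjecture or automorphy}\label{s:further}
To apply Theorem \ref{t:changes} to other sequences we only need a positive density of nonzero terms. In this section we always take $G=(\Z/q\Z)^\times$, and we call $\chi$ \emph{exceptional} for $a$ if $V(\chi a;x)=o(\pi(x))$.

\begin{corollary}\label{c:gln}
Let $\Pi$ be a self-dual unitary cuspidal representation of $\GL(n,\mathbb A_\Q)$ such that $\Pi\otimes\Pi^\vee$ is an isobaric sum of unitary cuspidal representations. Let $M$ be the order of the pole of $L((\Pi\otimes\Pi^\vee)\times(\Pi\otimes\Pi^\vee),s)$ at $s=1$. Then fewer than $4M^2$ quadratic characters are exceptional for the Hecke coefficients $(a_p(\Pi))$.

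If $n=2$ and $\Pi$ is non-dihedral with trivial central character, then the hypothesis holds and there are at most eight exceptional characters.
\end{corollary}
\begin{proof}
The coefficients are real because $\Pi$ is self-dual. We use the Rankin-Selberg estimates in \cite[\S3]{cj}. Under our hypothesis they state that, as $s\to1^+$,
\[\sum_p\frac{a_p(\Pi)^2}{p^s}\sim\log\frac1{s-1}\qquad\textrm{and}\qquad\sum_p\frac{a_p(\Pi)^4}{p^s}\leq(M+o(1))\log\frac1{s-1},\]
the sums being over the unramified primes. By the Cauchy-Schwarz inequality the primes with $a_p(\Pi)\neq0$ have lower Dirichlet density at least $1/M$. So $N(\Pi;x)\geq(1/M+o(1))\pi(x)$ along some sequence of $x$. Theorem \ref{t:changes}, with $\delta=1/M$, shows that no set of $4M^2$ characters can consist of exceptional ones.

In the second case $\Pi\otimes\Pi^\vee$ is the sum of the trivial character and the cuspidal adjoint lift \cite{gj}, so $M=2$. Nine characters already give $R=16$, and hence $R\delta^2=4$.
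\end{proof}

\begin{corollary}\label{c:abelian}
Let $\mathcal B$ be an abelian variety over $\Q$ of dimension $n\geq1$, and let $a_p$ be its trace of Frobenius at the primes of good reduction. Only finitely many quadratic characters are exceptional for $(a_p)$. If the Zariski closure of the image of the $\ell$-adic representation of $\mathcal B$ is connected for some $\ell$, there are at most two.
\end{corollary}
\begin{proof}
Choose a prime $\ell>2n$. If a prime $p\neq\ell$ of good reduction splits completely in $\Q(\mathcal B[\ell])$, then $a_p\equiv2n\not\equiv0\bmod\ell$. By the Chebotarev density theorem, Theorem \ref{t:changes} applies with $\delta=1/[\Q(\mathcal B[\ell]):\Q]$ to any set of at least $4/\delta^2$ characters.

If the Zariski closure is connected, then the trace vanishes on a proper closed subvariety of an irreducible variety. The primes with $a_p=0$ then have density zero \cite[\S5.2]{serre:lectures}, and we may take $\delta=1$ and $|X|=3$.
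\end{proof}

The twist of $\mathcal B$ by $\chi$ has trace $\chi(p)a_p$ at all but finitely many primes, so Theorem \ref{TC} is proved. We finish with the constant sequence, where our results become statements about the primes themselves.

\begin{example}
Let $p_n$ be the $n$th prime.
\begin{enumerate}
\item If $\varphi(q)\geq4$, then $p_n\not\equiv p_{n+1}\bmod q$ for at least $(c_0+o(1))\pi(x)$ primes $p_n\leq x$. This is Proposition \ref{p:cosets} with $K$ trivial and $\delta=1$, after replacing $q$ by $2q$ if it is odd.
\item There is at most one nontrivial quadratic character $\chi$ such that $\chi(p_n)=\chi(p_{n+1})$ for a set of $n$ of density one. This is Theorem \ref{t:changes} with $a_p=1$ and $X=\{1,\chi,\chi'\}$. For instance, consecutive primes are incongruent with positive upper density to at least one of the moduli $3$ and $4$.
\end{enumerate}
\end{example}

\begin{remark}
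The trivial character is exceptional for the constant sequence. So an argument that applies to every real sequence must allow at least one exception, and Theorem \ref{t:changes} is within one of the best possible count when $\delta=1$. Our proof would reduce the two exceptions to one if Lemma \ref{l:pairs} were known with $C_0<2$, which lies beyond the parity barrier of sieve theory. Removing the last exception would require further information about the Hecke coefficients themselves.
\end{remark}

\end{document}
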